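# NOON state generation with phonons in five weakly driven steps and with optimal time scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acoustic wave resonators (AWRs) can store phonons for a long time, so the size of the NOON states they can hold is limited mainly by the preparation. In this paper, we give a scheme for two AWRs coupled to a three-level nitrogen-vacancy (NV) system. It needs five steps for any phonon number $N$, in place of the $4N+3$ steps of Li, Hua, and Yan. With $g$ the NV–AWR coupling strength, the resonator drives stay below $g/2$ and the microwave strength decreases as $N^{-1/4}$. We prove that the coherent infidelity is $O(N^{-1/2})$ after a time $O(\sqrt N/g)$, and that NV decoherence at rate $\Gamma$ adds $O(\Gamma\sqrt N/g)$. We also prove that no choice of pulses improves the scaling with $N$ of the time or of the first-order decoherence error.

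**Keywords:** acoustic wave resonator; phonon; nitrogen-vacancy center; NOON state; quantum speed limit

## I. INTRODUCTION

Entanglement between bosonic modes is a resource for quantum information processing and precision measurement. The NOON state $(|N\rangle|0\rangle+|0\rangle|N\rangle)/\sqrt2$ is a standard example, since it acquires a phase $N$ times faster than a single quantum [1]. Acoustic wave resonators (AWRs) are attractive carriers for it. For example, in 2016, Golter *et al.* [2] controlled a nitrogen-vacancy (NV) center with acoustic waves. In 2018, Chu *et al.* [3] prepared multiphonon Fock states in an AWR.

Most deterministic NOON schemes add one quantum at a time, following Law and Eberly [4]. In 2010, Merkel and Wilhelm [5] did so with two qutrits, and in 2014, Su *et al.* [6] with one. In 2018, Li, Hua, and Yan [7] gave a scheme of $4N+3$ steps for two AWRs and an NV ensemble treated as a qutrit, with simulated fidelities of at least $98.8\%$ for $N\le3$. These ladder schemes take a time proportional to $N$ at fixed microwave strength. They reach a time of order $\sqrt N/g$ only with order $N$ pulses of strength $g\sqrt N$.

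Several recent works reduce the number of steps. In 2026, Jin *et al.* [8], Austin *et al.* [9], and Roy [10] prepared Fock states with $O(N^{1/4})$ number-selective gates, and Ref. [9] also treats NOON states. Other approaches use a Kerr nonlinearity [11] or adaptive measurements [12].

The closest work is that of D.-S. Li *et al.* [13], also from 2026. They obtain a NOON state in three steps by driving a transition from a coherent state to a Fock state, and test it numerically for $N\le4$. Their scheme needs a five-level system in the dispersive regime. Its approximations require $T\gg1/\omega\gg\sqrt N/g$, where $T$ is the operation time and $\omega$ is an effective oscillator frequency. They therefore become exact only as $gT/\sqrt N\to\infty$.

In this paper, we give a five-step scheme for the resonant three-level model of Ref. [7] and prove three results.

1. With drive strengths bounded independently of $N$, the coherent infidelity tends to zero as $N$ grows while $gT/\sqrt N$ stays bounded.
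2. NV decoherence adds an infidelity $O(\Gamma\sqrt N/g)$. The size reachable at fixed fidelity thus grows quadratically with the NV coherence time, whereas it grows linearly for a ladder at fixed microwave strength.
3. Every pulse sequence, however strong, needs a time of order $\sqrt N/g$ and has a first-order decoherence error of order at least $\gamma_{\min}\sqrt N/g$, where $\gamma_{\min}$ is the smallest NV relaxation or dephasing rate.

To our knowledge, no earlier scheme achieves the first result, and the decoherence bound in the third is new.

We use several known ideas. The dark state of the driven Jaynes–Cummings model is due to Alsing *et al.* [14] (see also [15]). Fock states are superpositions of coherent states on a circle [16], and Davis *et al.* [17] proposed to "paint" such circles by heralding on a photon. Our microwave envelope is designed as in shaped single-photon emission [18]. The new element is to let the dark state paint the circle deterministically, in about one revolution and at a speed of order $g$.

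## II. GENERATION OF NOON STATE IN FIVE STEPS

We consider two AWRs with annihilation operators $b_1,b_2$ and an NV system with levels $|g\rangle,|e\rangle,|u\rangle$. The transition $|g\rangle\leftrightarrow|e\rangle$ can be tuned into resonance with either AWR or detuned from both. As in the construction of Ref. [7], far-detuned couplings are neglected. When the NV is tuned to AWR$_j$, the interaction-picture Hamiltonian is ($\hbar=1$)

$$H=g\,\sigma^+b_j+\eta(t)\,b_j^\dagger+\Omega(t)|u\rangle\langle g|+\text{H.c.}\tag{1}$$

Here, $\sigma^+=|e\rangle\langle g|$, $\Omega$ is a microwave pulse, and $\eta$ is a linear drive on the AWR. Reference [7] has no such drive, and we show below how to replace it by a microwave pulse. We drop the index $j$ where possible and write $n=b^\dagger b$, $\mathcal N=n+|e\rangle\langle e|$, and $D(\beta)=e^{\beta b^\dagger-\beta^*b}$.

Suppose $\Omega=0$. If the NV is in $|u\rangle$, the drive displaces the AWR by $-i\int\eta\,dt$. On the other two levels, a constant drive $\eta=v$ with $0\le v<g/2$ gives

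$$H_0=g(\sigma^+b+\sigma^-b^\dagger)+v(b+b^\dagger).$$

This Hamiltonian has the normalized dark state [14]

$$\chi=(|g\rangle-\lambda|e\rangle)\,\chi_g,\qquad 
\chi_g=\frac{(1-\lambda^4)^{1/4}}{\sqrt{1+\lambda^2}}\,e^{\lambda^2b^{\dagger2}/2}|0\rangle,\qquad 
\frac vg=\frac{\lambda}{1+\lambda^2},\tag{2}$$

with $0\le\lambda<1$. Indeed, $H_0\chi=0$ follows from $b\chi_g=\lambda^2b^\dagger\chi_g$. The drive therefore moves the $|u\rangle$ component through phase space while the dark state stays at the origin.

We fix $0<v<g/2$ and $0<\ell\le\pi$, independently of $N$, and define

$$\alpha=\sqrt N,\quad \epsilon=N^{-1/4},\quad \delta=\frac v\alpha,\quad t_r=\frac{N^{1/4}}g,\quad y=\frac{vt_r}2,\quad \tau_f=2\pi+\ell,$$

$$\nu=\langle\chi|\mathcal N|\chi\rangle=\frac{\lambda^2}{1-\lambda^4},\qquad k=\langle N|D(\alpha)|\chi_g\rangle .$$

The number $k$ is real, and we show in Sec. III that $|k|$ is of order $\epsilon$. A *ramp* is a linear change of $|\eta|$ between $0$ and $v$ in the time $t_r$, at constant phase and with $\Omega=0$. The scheme uses two kinds of pulses.

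A *shift pulse* consists of a ramp up, a plateau, and a ramp down, with $-i\int\eta\,dt=\beta$. It lasts $|\beta|/v+t_r$ and acts as

$$|g\rangle|0\rangle\to|g\rangle|0\rangle,\qquad |u\rangle|\phi\rangle\to|u\rangle D(\beta)|\phi\rangle .\tag{3}$$

A *transfer pulse* has an amplitude $a\in\{1/\sqrt2,1\}$ and a phase $\theta$. With $\tau=\delta t\in[0,\tau_f]$, it is

$$\eta=ve^{i\tau},\qquad \Omega=\frac{i\delta a}{2\pi k}\,\frac{w(\tau)}{c(\tau)}\,e^{i(\nu\tau+\theta)} .\tag{4}$$

Here, $w(\tau)=\min\{\tau/\ell,\,1,\,(\tau_f-\tau)/\ell\}$ on $[0,\tau_f]$, $w=0$ elsewhere, and $c\ge0$ is given by

$$c(\tau)^2=1-\frac{a^2}{2\pi}\int_0^\tau w(s)\,[w(s)+2w(s-2\pi)]\,ds .\tag{5}$$

In the rotating frame $\psi_{\rm rot}=e^{-i\tau\mathcal N}\psi$, this pulse acts as

$$\chi\to\sqrt{1-a^2}\,e^{-i\nu\tau_f}\chi+ae^{i\theta}|u\rangle D(-\alpha)|N\rangle,\tag{6}$$

$$|u\rangle D(-\alpha)|0\rangle\to e^{iN\ell}|u\rangle D(-\alpha)|0\rangle .\tag{7}$$

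We prove in Sec. III that Eqs. (3), (6), and (7) hold with a norm error $O(\epsilon)$.

The scheme has two stages and starts from $|\psi\rangle_I=|g\rangle|0\rangle_1|0\rangle_2$. In the first stage, the NV is tuned to AWR$_1$.

**Step 1:** We ramp up to $\eta=v$, apply the transfer pulse with $a=1/\sqrt2$ and $\theta=0$, and ramp down. With $\beta_1=-(\alpha+iy)e^{i\ell}$ and $\theta_1=N\ell+\alpha y$, the state becomes

$$|\psi\rangle_1=\tfrac1{\sqrt2}\left[e^{-i\nu\tau_f}|g\rangle|0\rangle_1+e^{i\theta_1}|u\rangle D_1(\beta_1)|N\rangle_1\right]|0\rangle_2 .$$

**Step 2:** A shift pulse with $\beta=-\beta_1$ gives

$$|\psi\rangle_2=\tfrac1{\sqrt2}\left[e^{-i\nu\tau_f}|g\rangle|0\rangle_1+e^{i\theta_1}|u\rangle|N\rangle_1\right]|0\rangle_2 .$$

For the second stage, the NV is tuned to AWR$_2$. The tuning need not be sudden, because both Jaynes–Cummings couplings annihilate $|\psi\rangle_2$.

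**Step 3:** A shift pulse on AWR$_2$ with $\beta_2=-\alpha+iy$ gives

$$|\psi\rangle_3=\tfrac1{\sqrt2}\left[e^{-i\nu\tau_f}|g\rangle|0\rangle_1|0\rangle_2+e^{i\theta_1}|u\rangle|N\rangle_1D_2(\beta_2)|0\rangle_2\right].$$

**Step 4:** We ramp up to $\eta=v$, which turns $D_2(\beta_2)$ into $e^{i\alpha y}D_2(-\alpha)$. We then apply the transfer pulse with $a=1$ and $\theta=N\ell+2\alpha y+\nu\tau_f$. By Eqs. (6) and (7), up to a global phase,

$$|\psi\rangle_4=\tfrac1{\sqrt2}\,|u\rangle\,D_2(-\alpha e^{i\ell})\left[|N\rangle_1|0\rangle_2+|0\rangle_1|N\rangle_2\right].$$

**Step 5:** The NV is detuned from both AWRs. During a time $\alpha/v$, a constant drive of strength $v$ undoes the displacement, and a microwave pulse of strength $\pi\delta/2$ returns $|u\rangle$ to $|g\rangle$. This leaves the NOON state

$$|\psi\rangle_f=\tfrac1{\sqrt2}\,|g\rangle\left[|N\rangle_1|0\rangle_2+|0\rangle_1|N\rangle_2\right].\tag{8}$$

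**Table I.** Parameters of the five steps. In every step, $|\eta|\le v$.

| step | NV tuned to | microwave strength | leading-order duration |
|---|---|---|---|
| (1) | AWR$_1$ | $O(gN^{-1/4})$ | $(2\pi+\ell)\sqrt N/v$ |
| (2) | AWR$_1$ | $0$ | $\sqrt N/v$ |
| (3) | AWR$_2$ | $0$ | $\sqrt N/v$ |
| (4) | AWR$_2$ | $O(gN^{-1/4})$ | $(2\pi+\ell)\sqrt N/v$ |
| (5) | neither | $\pi v/(2\sqrt N)$ | $\sqrt N/v$ |

Norm errors add under unitary evolution. Hence there are constants $C$ and $N_0$, depending only on $v/g$ and $\ell$, such that for $N\ge N_0$ the duration and the fidelity $F_0$ without decoherence obey

$$T=(4\pi+3+2\ell)\frac{\sqrt N}{v}+O\!\left(\frac{N^{1/4}}g\right),\qquad 1-F_0\le\frac{C}{\sqrt N}.\tag{9}$$

For example, $v=0.49g$ and $\ell=0.05$ give $T\le32\sqrt N/g$ for large $N$.

The scheme also runs with only the two microwave lines of Ref. [7]. To see this, insert before Step 1 a copy of Step 3 acting on AWR$_1$, which leaves $|\psi\rangle_I$ unchanged up to $O(\epsilon)$. For each AWR, $\beta(t)=-i\int_0^t\eta\,dt'$ then starts and ends at zero. The exact transformation $\psi=D(\beta(t))\psi'$ replaces the AWR drive by the microwave term $g\beta(t)\sigma^++\text{H.c.}$ This version has six steps and the same error bound, at the price of a microwave strength of order $g\sqrt N$.

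## III. ANALYSIS OF THE FIDELITY AND THE OPERATION TIME

We compare the exact state $\psi$ with trial states $\Psi$ through Duhamel's inequality,

$$\|\psi(t)-\Psi(t)\|\le\|\psi(0)-\Psi(0)\|+\int_0^t\|(H-i\partial_{t'})\Psi\|\,dt' .\tag{10}$$

We call $(H-i\partial_t)\Psi$ the residual. In parts A–D we set $g=1$. Constants depend only on $v/g$ and $\ell$ unless stated otherwise.

### A. The ramps and the shift pulse

For $v<1/2$, the spectrum of $H_0$ consists of the simple eigenvalue $0$ and the values $\pm\sqrt p\,(1-4v^2)^{3/4}$, $p=1,2,\dots$ [14]. Let $Q=1-|\chi\rangle\langle\chi|$, and let $S=H_0^{-1}Q$ be the reduced inverse, which is bounded.

The operator $J=\sigma^+b+\sigma^-b^\dagger$ satisfies $J^2=\mathcal N$. Since $(b+b^\dagger)^2\le4n+2$,

$$\|v(b+b^\dagger)f\|\le2v\|Jf\|+\sqrt2\,v\|f\| .$$

Because $2v<1$, $H_0$ is self-adjoint on the domain of $\sqrt n$, finite sums of Fock states form a core, and

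$$\|(n+1)^{1/2}f\|\le C(\|H_0f\|+\|f\|).$$

We apply this to $f=Sr$ and then to $bSr$, using $H_0bSr=bQr-(\sigma^-+v)Sr$. This identity, tested on the core, also shows that $bSr$ lies in the domain. We obtain

$$\|\mathcal NSr\|\le C\|(n+1)^{1/2}r\| .\tag{11}$$

For a ramp, conjugation by a phase rotation generated by $\mathcal N$ makes $\eta$ real. The instantaneous $\chi$ is then real, so $\langle\chi|\dot\chi\rangle=0$. Both $\chi$ and $S$ are smooth in $\eta\in[0,v]$, since the perturbation is relatively bounded and the gap stays open.

The usual adiabatic trial state $\chi+iS\dot\chi$ has the residual $\partial_t(S\dot\chi)=O(t_r^{-2})$. By Eq. (10), a ramp connects $|g\rangle|0\rangle$ and the dark state with an error $O(1/t_r)=O(\epsilon)$. The plateau and the evolution in $|u\rangle$ are exact. This proves Eq. (3).

### B. The overlap function

Define

$$m=n+\alpha(b+b^\dagger)=D(-\alpha)\,n\,D(\alpha)-N .$$

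Its eigenvalues are the integers $j\ge-N$, with eigenvectors $D(-\alpha)|N+j\rangle$. Let $k_j$ be the real components of $\chi_g$ in this basis, so that $k_0=k$. Put

$$\xi_s=e^{-ism}\chi_g,\qquad G(s)=\langle\chi_g|\xi_s\rangle=\sum_jk_j^2e^{-ijs}.$$

Both are $2\pi$-periodic in $s$.

First, we show that $\xi_s$ leaves the origin quickly. We have $e^{ism}be^{-ism}=be^{-is}+z$ with $z=\alpha(e^{-is}-1)$, so

$$\|(b^\dagger-z^*)^l\xi_s\|=\|b^{\dagger l}\chi_g\|$$

for every $l$. Now expand $z^{*p}=[b^\dagger-(b^\dagger-z^*)]^p$ and use $\|(n+1)^{-p/2}b^{\dagger l}\|\le1$ for $l\le p$. This bounds $|z|^p\|(n+1)^{-p/2}\xi_s\|$ by a constant. Since $|z|\ge2\alpha|s|/\pi$ for $|s|\le\pi$,

$$\|(n+1)^{-p/2}\xi_s\|\le C_p(1+\alpha|s|)^{-p},\qquad |s|\le\pi .\tag{12}$$

All moments of $n$ in $\chi_g$ are finite. The case $p=5$ therefore gives $|G(s)|\le C(1+\alpha|s|)^{-5}$, and hence

$$\int_{-\pi}^{\pi}|G|\,ds=O(\epsilon^2),\qquad\int_{-\pi}^{\pi}|sG|\,ds=O(\epsilon^4),\qquad\max_j|k_j|=O(\epsilon).\tag{13}$$

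Second, we compare $G(x/\alpha)$ with the positive Gaussian

$$G_\infty(x)=\langle\chi_g|e^{-ix(b+b^\dagger)}|\chi_g\rangle=\frac1{1+\lambda^2}\exp\!\left[-\frac{1+\lambda^2}{1-\lambda^2}\,\frac{x^2}2\right].$$

The two generators differ by $n/\alpha$, and $\|ne^{-ix(b+b^\dagger)}\chi_g\|\le C(1+|x|)^2$. Equation (10) then gives

$$|G(x/\alpha)-G_\infty(x)|\le C(1+|x|)^3/\alpha .$$

We use this bound for $x\le X=\alpha^{1/8}$ and the decay of both functions for $x>X$. The result is

$$\alpha\int_0^\pi G\,ds=\int_0^\infty G_\infty\,dx+O\!\left(X^4/\alpha+X^{-4}\right)=\int_0^\infty G_\infty\,dx+O(\epsilon).$$

The real part of $\int_0^\pi G\,ds$ is exactly $\pi k^2$. Hence $|k|/\epsilon$ tends to a positive constant, and

$$\int_0^\pi G\,ds=\pi k^2+O(\epsilon^3),\qquad\int_\pi^{3\pi}G\,ds=2\pi k^2 .\tag{14}$$

### C. The transfer pulse

We set $\theta=0$ by changing the phase of $|u\rangle$. In the rotating frame, the Hamiltonian is $H_0+\delta\mathcal N$ on the levels $g,e$ and $\delta m$ on the level $u$. The two blocks are coupled by $\Omega|u\rangle\langle g|+\text{H.c.}$ The pulse lasts $O(\epsilon^{-2})$, so we need a trial state with a residual $O(\epsilon^3)$.

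**First, we bound the pulse.** The window satisfies

$$w(s)+w(s+2\pi)=1,\qquad0\le s\le2\pi .\tag{15}$$

At $\tau=\tau_f$, the integral in Eq. (5) equals $\int_0^{2\pi}[w(s)+w(s+2\pi)]^2ds=2\pi$. Thus $c^2$ decreases from $1$ to $1-a^2$.

For $a=1$, $c$ vanishes only at $\tau_f$. On the last edge of the window, $c^2=(\ell/2\pi)\,w^2(1-w/3)$. So $w/c$ is bounded and Lipschitz for both values of $a$, and

$$\delta=O(\epsilon^2),\qquad\Omega=O(\epsilon),\qquad\dot\Omega=O(\epsilon^3).\tag{16}$$

**Second, we construct the main part of the trial state.** Let $\tilde c=c\,e^{-i\nu\tau}$ and

$$\varphi(\tau)=\frac a{2\pi k}\int_0^{3\pi}w(\tau-s)\,\xi_s\,ds .\tag{17}$$

Then $\varphi(0)=0$, and differentiation gives exactly

$$i\dot\varphi=\delta m\varphi+\Omega\tilde c\,\chi_g .\tag{18}$$

By Eq. (15), $\int w(s)e^{ijs}ds$ is $2\pi$ for $j=0$ and vanishes for every other integer $j$. Hence, again exactly,

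$$\varphi(\tau_f)=a\,D(-\alpha)|N\rangle .\tag{19}$$

In the eigenbasis of $m$, the components of $\varphi$ are $ak_j/k$ times Fourier coefficients of the periodized function $w(\tau-s)$, $s\ge0$. The same holds for $\partial_\tau\varphi$ with $w'$ in place of $w$. The ratios $k_j/k$ are uniformly bounded, so Parseval's identity gives the first two bounds in

$$\|\varphi\|=O(1),\qquad\|\dot\varphi\|=O(\epsilon^2),\qquad\|(n+1)^{-1}\varphi\|=O(\epsilon).\tag{20}$$

The third follows by inserting Eq. (12) with $p=2$ into Eq. (17).

To evaluate $\langle\chi_g|\varphi\rangle$, we replace $w(\tau-s)$ by $w(\tau)$ for $s\in[0,\pi]$ and by $w(\tau-2\pi)$ for $s\in[\pi,3\pi]$. Since $w$ is Lipschitz, Eqs. (13) and (14) give

$$\langle\chi_g|\varphi\rangle=ak\left[\tfrac12w(\tau)+w(\tau-2\pi)+O(\epsilon)\right].$$

Comparing this with the derivative of Eq. (5), we find

$$i\dot{\tilde c}=\delta\nu\tilde c+\Omega^*\langle\chi_g|\varphi\rangle+O(\epsilon^3).\tag{21}$$

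**Third, we correct the trial state.** The state $\tilde c\chi+|u\rangle\varphi$ is not yet accurate enough, because its residual contains $\Omega^*|g\rangle\varphi=O(\epsilon)$.

Define $B|p\rangle=|p-1\rangle/\sqrt p$ for $p\ge1$, $B|0\rangle=0$, and $P_0=|0\rangle\langle0|$. Acting on Fock states, one checks that

$$b^\dagger B=1-P_0,\qquad[b^\dagger,B]=-P_0,\qquad[b,B]=-B^2,\qquad[n,B]=-B .$$

These relations imply

$$\delta(m+1)B=\delta Bm-v(P_0+B^2).\tag{22}$$

We introduce the first correction $\psi_1=-\Omega^*|e\rangle B\varphi$ and the vector

$$r=\delta\tilde c\,\mathcal N\chi+\Omega^*|g\rangle\varphi+(H_0+\delta\mathcal N)\psi_1+i\Omega^*|e\rangle B\dot\varphi .\tag{23}$$

On the level $e$, the operator $H_0+\delta\mathcal N-J$ equals $\delta(m+1)$. Equations (18) and (22) therefore reduce $r$ to

$$r=\delta\tilde c\,\mathcal N\chi+\Omega^*|g\rangle P_0\varphi+v\Omega^*|e\rangle(P_0+B^2)\varphi+|\Omega|^2\tilde c\,|e\rangle B\chi_g .\tag{24}$$

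Now $\varphi$ enters only through $P_0$ and $B^2$. Both remain bounded when multiplied by $n+1$ on either side. By Eqs. (16) and (20),

$$\|r\|=O(\epsilon^2),\qquad\|(n+1)^{1/2}r\|=O(\epsilon),\qquad\|\dot r\|=O(\epsilon^3).\tag{25}$$

Projecting Eq. (23) onto $\chi$, and using $H_0\chi=0$ and Eq. (21), we also have

$$\langle\chi|r\rangle=\delta\nu\tilde c+\Omega^*\langle\chi_g|\varphi\rangle+O(\epsilon^3)=i\dot{\tilde c}+O(\epsilon^3).\tag{26}$$

The second correction is $\psi_2=-Sr$. The full trial state $\Psi=\tilde c\chi+|u\rangle\varphi+\psi_1+\psi_2$ has the exact residual

$$\left(\langle\chi|r\rangle-i\dot{\tilde c}\right)\chi+i\dot\Omega^*|e\rangle B\varphi+\delta\mathcal N\psi_2-i\dot\psi_2+\Omega|u\rangle\langle g|\psi_2 .\tag{27}$$

Each of these five terms is $O(\epsilon^3)$ by Eqs. (11), (16), (20), (25), and (26). Moreover, $\psi_1$ and $\psi_2$ are $O(\epsilon)$ at all times. Equations (10) and (19) now prove Eq. (6).

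**Finally, we prove Eq. (7).** Take $\tilde c=0$, $\psi_2=0$, and $\varphi=e^{iN\tau}D(-\alpha)|0\rangle$, which solves Eq. (18). The residual of $|u\rangle\varphi+\psi_1$ is $r+i\dot\Omega^*|e\rangle B\varphi$, with $r$ given by Eq. (24). This coherent state has $\|(n+1)^{-1}\varphi\|=O(1/N)$, so the residual is again $O(\epsilon^3)$. This completes the proof of Eq. (9).

### D. Small phonon numbers

For each fixed $N\ge1$, the five steps reach any fidelity below one when they are run slowly. In this part, constants may depend on $N$.

We replace the microwave in Eq. (4) by the rectangular pulse $\Omega=i\delta\mu e^{i(\nu\tau+\theta)}$ with small $\mu>0$, and again take $\theta=0$ in the proof. Let $(c,\varphi)$ be the exact solution of

$$\partial_\tau c=-\mu\langle\chi_g|\varphi\rangle,\qquad\partial_\tau\varphi=-im\varphi+\mu c\chi_g ,$$

with the initial state of Eq. (6) or (7). This evolution is unitary and autonomous, so the norms of the solution and of its derivative are constant.

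The coupling has norm at most $\mu$, and every level other than $m=0$ is detuned by at least one. First-order averaging therefore leaves a Rabi oscillation between $c$ and the level $m=0$, with an error $O(\mu)$ for $\tau=O(1/\mu)$. We stop at $\tau_f=(\arcsin a)/(\mu k)$, noting that $k\to\langle N|D(\alpha)|0\rangle>0$ as $v\to0$. This gives Eqs. (6) and (7) with $\tau_f$ in place of $\ell$, and the phases in Steps 1–5 are adjusted accordingly.

At fixed $\mu$ and $v\to0$, Eqs. (23), (24), and (27) still apply. Now $\delta$, $\Omega$, and $\|(n+1)^{1/2}r\|$ are $O(v)$, and each time derivative brings another factor $v$. The residual is $O(v^2)$ for a time $O(1/v)$, and the ramps add an error $O(v)$. Choosing first $\mu$ and then $v$ small proves the claim.

By Eq. (9), only finitely many $N$ need this treatment for a given target infidelity $\zeta>0$. Five steps therefore give $1-F_0\le\zeta$ in a time $C_\zeta\sqrt N/g$ **for every $N\ge1$**.

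### E. Decoherence

We use the master equation of Ref. [7],

$$\dot\rho=-i[H,\rho]+\sum_L\left(L\rho L^\dagger-\tfrac12\{L^\dagger L,\rho\}\right).\tag{28}$$

The jump operators are $\sqrt{\kappa_j}\,b_j$, $\sqrt{\gamma_{gx}}\,|g\rangle\langle x|$, and $\sqrt{\gamma_x^\phi}\,|x\rangle\langle x|$, with $x=e,u$. Let $\Gamma=\max_x(\gamma_{gx}+\gamma_x^\phi)$, $\kappa=\max_j\kappa_j$, and $M=\sum_LL^\dagger L$.

Let $\psi$ be the state without decoherence. Let $\tilde\psi$ be the no-jump state, which evolves under $H-iM/2$ and satisfies $\rho\ge|\tilde\psi\rangle\langle\tilde\psi|$. With $R=\mathrm{Re}\langle\psi|\tilde\psi\rangle$,

$$\frac d{dt}\left(4R-\|\tilde\psi\|^2\right)=\langle\tilde\psi|M|\tilde\psi\rangle-2\,\mathrm{Re}\langle\psi|M|\tilde\psi\rangle\ge-\langle\psi|M|\psi\rangle .$$

Put $I=\int_0^T\langle\psi|M|\psi\rangle\,dt$. Since $\|\tilde\psi\|^2\ge2R-1$, integration gives $R\ge1-I/2$. Hence $\langle\psi|\rho|\psi\rangle\ge1-I$ at time $T$.

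From $d\langle n_j\rangle/dt\le2(g+v)\sqrt{\langle n_j\rangle}$ we get $\langle n_j\rangle\le(g+v)^2T^2=O(N)$, so $I\le(\Gamma+C\kappa N)T$. The square root of the infidelity is a metric [19]. The fidelity $F={}_f\langle\psi|\rho(T)|\psi\rangle_f$ therefore satisfies

$$1-F\le2(1-F_0)+2I\le C\left(\frac1{\sqrt N}+\frac{\Gamma\sqrt N}g+\frac{\kappa N^{3/2}}g\right).\tag{29}$$

For $\Gamma\ll g$ and negligible phonon loss, a fixed fidelity is thus maintained up to $N$ of order $(g/\Gamma)^2$. In the ladder of Ref. [7], half of the population waits in $|u\rangle$ for a time proportional to $N$, so its first-order dephasing error is linear in $N$.

### F. Lower bounds for arbitrary pulses

We now allow any time-dependent NV Hamiltonian, any linear drives and detunings of the AWRs, and any couplings

$$f_{jx}(t)\,|x\rangle\langle g|\,b_j+\text{H.c.},\qquad\sum_{j,x}|f_{jx}|\le\bar g .$$

This class contains Eq. (1), with $\bar g=g$, and the full Hamiltonians of Ref. [7], with $\bar g=4g$. It does not include measurements or parametric drives.

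Consider the unitary evolution from $|\psi\rangle_I$. Let $\varrho$ be the reduced NV state, $p_x=\varrho_{xx}$, and $q=p_e+p_u$. Define

$$\Delta b_j=b_j-\langle b_j\rangle,\qquad V_j=\langle\Delta b_j^\dagger\Delta b_j\rangle,\qquad V=V_1+V_2 .$$

**First, a NOON state needs a large $V$.** Initially $V=0$, and the exact NOON state has $V=N$.

If only $F_0\ge0.96$, each of its two components has a probability of at least $\frac12-\sqrt{F_0(1-F_0)}\ge p$, where $p=0.3$. Projecting $\Delta b_j^\dagger\psi$ onto the vacuum of AWR$_j$ gives $V_j+1\ge p|\langle b_j\rangle|^2$. Also, $V_j+|\langle b_j\rangle|^2=\langle n_j\rangle\ge pN$. Hence $V_j\ge(p^2N-1)/(1+p)$, and

$$V(T)\ge N/8-2 .\tag{30}$$

**Second, $V$ can become large only if the NV spends time outside $|g\rangle$.** Consider

$$W=V+\tfrac12\left(1-\mathrm{Tr}\,\varrho^2\right).$$

The NV Hamiltonian, the AWR drives, and the detunings all leave $W$ unchanged. A coupling $f\sigma^+b+\text{H.c.}$ contributes $if\langle\sigma^+\Delta b\rangle+\text{c.c.}$ to $\dot V$. It contributes $if\langle[\varrho,\sigma^+]\Delta b\rangle+\text{c.c.}$ to the derivative of the second term, where we used $\langle[\varrho,\sigma^+]\rangle=0$.

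Because $\langle\Delta b\rangle=0$, the total contribution can be written as

$$if\langle Y^\dagger\Delta b\rangle+\text{c.c.},\qquad Y=\sigma^-+[\sigma^-,\varrho]-\varrho_{eg}.$$

Explicitly,

$$Y|g\rangle=0,\qquad Y|e\rangle=(q+p_e)|g\rangle-2\varrho_{eg}|e\rangle-\varrho_{ug}|u\rangle,\qquad Y|u\rangle=\varrho_{eu}|g\rangle-\varrho_{eg}|u\rangle .$$

Using $|\varrho_{xx'}|^2\le p_xp_{x'}$, we find

$$\mathrm{Tr}\,Y^\dagger Y\le(q+p_e)^2+p_ep_u+(1-q)(5p_e+p_u)\le4q^2+5q(1-q)\le5q .$$

Since $Y$ annihilates $|g\rangle$, it follows that $\|Y\psi\|\le\sqrt{5q}\,\sqrt q$. The couplings to $|u\rangle$ obey the same bound. The Cauchy–Schwarz inequality gives $|\dot W|\le2\sqrt5\,\bar g\,q\sqrt W$. Integrating from $W(0)=0$, we obtain

$$T\ge\int_0^Tq\,dt\ge\frac1{\bar g}\sqrt{\frac{V(T)}5}.\tag{31}$$

By Eq. (30), the time in Eq. (9) is optimal up to a constant factor.

**Third, Eq. (31) bounds the decoherence error.** To first order in the rates of Eq. (28), the loss of fidelity with respect to the noiseless output is

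$$\Lambda=\int_0^T\sum_L\left(\langle L^\dagger L\rangle-|\langle L\rangle|^2\right)dt .$$

Per unit rate, relaxation of the level $x$ contributes $p_x-|\varrho_{xg}|^2\ge p_xq$. Its dephasing contributes $p_x(1-p_x)\ge p_x(1-q)$. These four lower bounds sum to $q$, so

$$\Lambda\ge\frac{\gamma_{\min}}{\bar g}\sqrt{\frac{V(T)}5}.\tag{32}$$

With Eq. (30), this matches the $\sqrt N$ dependence of the second term of Eq. (29). Slow or dispersive operation, which keeps the NV close to $|g\rangle$, cannot improve that dependence.

**Finally, the AWR drive is necessary when the microwave strength is bounded.** Without it, $\langle n_1+n_2\rangle+q$ changes only through the microwaves $\Omega_e$ and $\Omega_u$ on the two transitions. Its rate of change is at most $\Omega_{\max}=\max_t\sqrt{|\Omega_e|^2+|\Omega_u|^2}$, and its final value is at least $F_0N$. Thus

$$T\ge F_0N/\Omega_{\max}.\tag{33}$$

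At bounded drive strength, our scheme is quadratically faster than every scheme in this class that drives only the NV.

### G. Range of validity

The improvement is in the scaling with $N$. We have not evaluated the constant $C$, and we do not claim a higher fidelity than Ref. [7] for $N\le3$. The ladder takes about $2\pi\sqrt N/g+\pi N/\Omega_e$. At the ratio $\Omega_e/g\approx2.8$ used there, this exceeds $32\sqrt N/g$ only for $N$ above several hundred. Such sizes need longer NV coherence times than Ref. [7] assumes.

Equation (1) presupposes that $g\sqrt N$ is small compared with the AWR frequencies and the neglected detunings. Like Ref. [7], it also treats the NV system as having three levels. This describes a single center, or an ensemble in which a second collective excitation is blocked.

## IV. SUMMARY

We have given a five-step scheme that generates a NOON state of any size in two AWRs coupled to one three-level system. A Jaynes–Cummings dark state is emptied into the third level while a weak drive carries that level around a circle in phase space, which produces a Fock state in about one revolution. With drive strengths bounded independently of $N$, the scheme takes a time $O(\sqrt N/g)$ and has a coherent infidelity $O(N^{-1/2})$. NV decoherence adds $O(\Gamma\sqrt N/g)$. The time and the first-order decoherence error have the best dependence on $N$ that any pulse sequence can achieve in this model.
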